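# Quantified differential equations are second-order quantifiers: a short completeness proof for QdL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer proved that his calculus for quantified differential dynamic logic (QdL) is sound and complete relative to the first-order logic of quantified differential equations (FOQD). We give a short proof that uses no coding. A single quantified differential equation acts as a quantifier over functions, so FOQD can state the semantics of programs directly. Structural induction then shows that every formula is provably equivalent to an FOQD formula.

## 1. Known results and what is new

QdL is a dynamic logic for distributed hybrid systems. Its states are first-order structures, and its programs change functions at many positions at once. FOQD is the fragment in which every modality contains just a quantified differential equation. Write ⊢ φ if φ is derivable in the QdL calculus from valid FOQD formulas, which we call *oracle axioms*.

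**Theorem (Platzer [P, §8]).** For every QdL formula φ, we have ⊢ φ if and only if φ is valid.

**Previous proofs.** The proof in [P] follows the method of Cook [C] and Harel [H]. Its main difficulty is to express loop invariants and variants in FOQD, which takes four steps:

1. Define the natural numbers through the zeros of the sine function.
2. Code finite sequences of reals by single reals, using a construction from [P08].
3. Code each reachable state by its finite list of differences from the initial state, and define operators that recognize and restore coded states. This assumes that programs act only on the finitely many objects currently in existence.
4. Describe runs through these codes.

Separate completeness proofs for safety and liveness assertions follow, and then an induction on normal forms.

Later work streamlined the deductive half for related logics, by proving completeness relative to any suitably expressive fragment [P15, P17, AP]. Those theorems take expressiveness as a hypothesis, so they do not replace steps 1–4. I know of no other proof for QdL.

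**What is new.** We prove the theorem for the same calculus and the same oracle, with steps 1–3 removed. The equation

  D_h: ∀z ∀u h(z)′ = u

can turn a real-valued function h into any other. Platzer uses it to restore a coded state [P, §8.2]. Our observation is that it makes the codes unnecessary. For a *fresh* symbol h, the modality [D_h] is the second-order quantifier ∀h, and a run is just a tuple of functions with one more argument. The fresh symbols also simplify the deductive half, because assignments commute with the modalities [D_h].

Completeness then takes three short lemmas (§§4–5), which use no outside results. The argument also gives the following.

- Programs may change infinitely many positions, including positions of object-valued functions. Object domains may have any infinite cardinality.
- QdL, FOQD and full second-order logic are equally expressive over QdL states.
- The equation D_h, although used in [P], violates the injectivity restriction of [P, §3.2]. An optional supplement (§6) proves the theorem under that restriction too.

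Several ideas are borrowed. The second-order definability of program semantics is classical; see Leivant [L06, L26]. Our invariant and variant are the usual ones of the Cook–Harel method. Organizing completeness around provable equivalence to a fragment appears in [P12, AP].

## 2. The logic and the calculus

This section recalls the setting of [P] and fixes conventions.

### Syntax

There is a sort ℝ, with its usual arithmetic, and there are finitely many object sorts. Fresh function symbols of every type are available, as the Skolem rules also require. Terms may contain if-then-else with first-order conditions. Letters such as i, j, x, z, s may denote tuples, possibly empty. Like the proof in [P], we allow blocks of quantifiers in programs. Bound variables may be renamed.

Programs are

  ∀i f(s) := θ,  ∀i f(s)′ = θ & χ,  ?χ,  α ∪ β,  α ; β,  α\*,

where χ is first-order. We write s(i), θ(i), χ(i) to show the dependence on i. An assignment either is *injective*, meaning that i ↦ s(i) is injective, or has the form ∀i c := θ with c a constant. In a differential equation, f is real-valued and does not occur in s.

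Formulas are built from atoms by ¬, ∧, ∀, ∃ and [α]. We identify ⟨α⟩φ with ¬[α]¬φ, a duality also assumed in [P, §8.5]. Programs write function symbols, including constants, but not logical variables. (A quantifier over a writable constant c is read as [∀j c := j], as in [P, §8.5].)

### Semantics

A *state* interprets all symbols, with infinite domains for the object sorts. A distinguished real-valued symbol E marks the existing objects and must have finite support. Assignments to E must preserve this property, as those restricted to existing objects do.

An assignment or differential equation changes only f, and only at the *affected positions* s(i). For each affected position it chooses an index j such that s(j) is that position.

- An assignment stores there the old value of θ(j).
- A differential equation moves through states during a time interval [0,r], with r ≥ 0. At all times, χ(j) holds and the value at that position has derivative θ(j). The choice of j stays fixed throughout. The derivative condition is void if r = 0.

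Tests, choice, composition and iteration have their usual relational meanings. The formula [α]φ says that φ holds after every run of α. *Valid* means true in all states.

### Rules

The calculus [P, §6] contains the propositional sequent rules with cut. It also has the following rewrite rules and their diamond duals. They apply anywhere in a formula, so each rewrite between formulas yields a derivable biconditional.

| Rule | Rewrite |
|---|---|
| [?] | [?χ]φ ⇝ χ → φ |
| [∪] | [α ∪ β]φ ⇝ [α]φ ∧ [β]φ |
| [;] | [α ; β]φ ⇝ [α][β]φ |
| [:\*] | [∀j c := θ]φ(c) ⇝ ∀j φ(θ) |
| [:] | [A]Υ(u) ⇝ Υ([A]u), for an operator Υ ≠ f |
| [:=] | φ([A]f(u)) ⇝ if ∃i s = [A]u then ∀i (s = [A]u → φ(θ)) else φ(f([A]u)) |
| [′] | [∀i f(s)′ = θ & χ]φ ⇝ ∀r≥0 ((∀t∈[0,r] [A_t]∀i χ) → [A_r]φ) |

Here A is an injective assignment ∀i f(s) := θ. For a term u, the expression [A]u denotes its value after A. In [′], the equation is injective and the assignment A_t gives its unique solution at time t.

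All substitutions must be admissible. In [:], this means that a quantifier or modality Υ neither mentions f nor binds a symbol of A. ([P, §8.4] applies [:] and [:=] to arbitrary FOQD postconditions. We only need to pass quantifiers and modalities that share no symbol with A.)

There are three *global* rules, whose premises must be theorems with derivations of their own.

- **gen.** From φ → ψ infer [α]φ → [α]ψ, and likewise ⟨α⟩φ → ⟨α⟩ψ.
- **ind.** From φ → [α]φ infer φ → [α\*]φ.
- **con.** From v > 0 ∧ V(v) → ⟨α⟩V(v−1) infer (∃v V(v)) → ⟨α\*⟩∃v≤0 V(v), where v does not occur in α.

The remaining rules, like [′], matter to us only for soundness.

- The axiom ∃x E(x) = 0.
- Instantiation (∃r, ∀l), which may introduce new *existential* variables.
- Skolemization (∀r, ∃l), using a new function of the free variables of the quantified formula.
- Rule i∀, which infers a goal from a universal generalization of it.
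- Rule i∃, which merges all goals containing an existential variable x into ∃x of their conjunction.

The last two rules also replace their premise by an equivalent formula, using real quantifier elimination.

## 3. Soundness

This is the standard check, included to keep the paper self-contained.

The rewrite rules preserve meaning. Rules [?], [∪], [;], [:\*] and [′] restate the semantics. Rule [:] holds because A has exactly one outcome, changes only f, and commutes with any quantifier or program that neither mentions f nor binds a symbol of A. Rule [:=] says that the new value of f at a position is θ(i) if the position is s(i), and is the old value if there is no such i.

The global rules preserve validity. This is immediate for gen, and follows by induction on the length of a run for ind. For con, start with a witness v and apply the premise until v ≤ 0.

Now use induction on derivations. Read a derivation of φ upward from its root. Let x list its existential variables, and let K be the conjunction of the currently open goals. We claim that at each step from K to K′, validity of ∃x K′ implies validity of ∃x K.

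- For propositional rules, rewriting, instantiation and i∀, the implication K′ → K is valid.
- Axioms and global rules remove a valid goal. For the axiom on E, use finite support and infinite domains. For global rules, use the induction hypothesis.
- Rule i∃ leaves ∃x K unchanged up to equivalence.
- For Skolemization, take any state and reinterpret the new symbol so that it selects a counterexample (∀r) or a witness (∃l) whenever one exists. Then K′ and K agree for all values of the variables, and K does not contain the new symbol.

At the end no goals remain. Hence ∃x φ is valid. Since x does not occur in φ, so is φ. ∎

## 4. Expressiveness

Let SO be the first-order language extended by quantifiers over function variables. These range over *all* functions of their type. Two formulas are *equivalent* if they hold in the same states.

**Lemma 1.** Every QdL formula is equivalent to an SO formula.

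*Proof.* We write out the semantics. Let Σ list E and the other non-arithmetic function symbols of the formula. Let X, Y, Z be tuples of function variables of the same types as Σ. Write e^X for the expression e with Σ replaced by X. Equality of functions is pointwise. Let H be a similar tuple with one extra real argument, and put H_t = H(t,·).

For each program α we define R_α(X,Y) so that, whenever X is a state, R_α(X,Y) holds exactly if Y is a state reachable from X by α. Logical variables are unchanged parameters. First,

- R_{?χ}(X,Y) is χ^X ∧ Y = X;
- R_{α∪β}(X,Y) is R_α(X,Y) ∨ R_β(X,Y);
- R_{α;β}(X,Y) is ∃Z (R_α(X,Z) ∧ R_β(Z,Y)).

For the loop α\*, take

  ∃H ∃n ( H_0 = X ∧ ∀k ( H_k = Y ∨ (k < n ∧ R_α(H_k, H_{k+1})) ) ),  (1)

where n and k range over the **reals**. Given a run X = X_0, …, X_m = Y, we satisfy (1) by taking n = m, H_k = X_k for k = 0, …, m, and H_k = Y for every other real k. Conversely, (1) forces H_k = Y for every k ≥ n. If m is the least natural number with H_m = Y, then H_0, …, H_m is a run from X to Y.

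For an assignment or differential equation with left side f(s), we use three abbreviations.

- Fr(X,Y) is the first-order statement that X and Y agree, except possibly in f at the positions s^X(i).
- "∃j∼i …" means ∃j (s^X(j) = s^X(i) ∧ …).
- St(X) says that the support of E^X is finite in each object sort: every function that maps it injectively into itself maps it onto itself.

For the assignment, take

  Fr(X,Y) ∧ ∀i ∃j∼i f^Y(s^X(j)) = θ^X(j).

For the differential equation, take

  ∃H ∃r≥0 ( H_0 = X ∧ H_r = Y ∧ ∀t∈[0,r] (St(H_t) ∧ Fr(X,H_t))
    ∧ ∀i ∃j∼i ∀t∈[0,r] (χ^{H_t}(j) ∧ a′(t) = θ^{H_t}(j)) ).

Here a(t) is the term f^{H_t}(s^X(j)), and a′(t) = b abbreviates

  ∀ε>0 ∃δ>0 ∀τ∈[0,r] ( |τ−t| < δ → |a(τ) − a(t) − (τ−t)b| ≤ ε|τ−t| ).

Both clauses transcribe the definitions in §2.

Finally, translate formulas from the inside out. If ψ has translation Ψ, translate [α]ψ as ∀Y (R_α(Σ,Y) → Ψ^Y). ∎

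Call an FOQD formula *plain* if it satisfies two conditions:

- It is built from atoms by ¬, ∧, ∀ and modalities [D_h]. We call these symbols h *auxiliary*.
- Every other non-arithmetic function symbol g occurs only in atoms g(x) = y, with x and y variables.

**Lemma 2.** Every SO formula, and hence every QdL formula, is equivalent to a plain FOQD formula. Its auxiliary symbols and bound variables can be chosen outside any given finite set.

*Proof.* Remove conditional terms by case distinction. Unnest terms by repeatedly replacing an atom P(g(t)) with

  ∀x ∀y (x = t ∧ g(x) = y → P(y)),

until non-arithmetic function symbols and function variables occur only in atoms g(x) = y. Express existential quantifiers by universal ones.

Next replace each quantified function, whatever its result sort, by its graph. That is, replace ∀g Φ by

  ∀h ( (∀x ∃!y h(x,y) = 0) → Φ′ ),

where h is fresh and real-valued, and Φ′ has h(x,y) = 0 in place of each atom g(x) = y.

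Finally replace each ∀h by [D_h]. This preserves meaning. Indeed, D_h changes nothing but h, and it reaches any target function h₁: choose the slope u = h₁(z) − h(z) at each position z and evolve for one unit of time. ∎

Since FOQD is a fragment of QdL, the three logics are equally expressive.

## 5. Completeness

Call ψ *reducible* if ⊢ ψ ↔ F for some FOQD formula F. Reducible formulas include all FOQD formulas, and are closed under Boolean operations and provable equivalence. Moreover:

  **(R)** Every valid reducible formula is derivable.

Indeed, the corresponding F is valid by soundness, so it is an oracle axiom. It therefore suffices to show that all formulas are reducible.

**Lemma 3.** If ψ is reducible, then so are [α]ψ and ⟨α⟩ψ.

*Proof.* We use induction on α, for all ψ at once. By duality it suffices to treat boxes. By Lemma 2 and the oracle, ⊢ ψ ↔ G for a plain G whose auxiliary symbols and bound variables do not occur in α. Rule gen gives ⊢ [α]ψ ↔ [α]G. So we show that [α]G is reducible.

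*Differential equation.* The formula [α]G is already in FOQD.

*Test, choice, composition.* Apply [?], [∪] or [;], and then the induction hypothesis.

*Assignment.* Rename its quantified variables apart from G. If α is ∀j c := θ, rule [:\*] rewrites [α]G(c) to the FOQD formula ∀j G(θ). The substitution is admissible because G binds no symbol of α.

Otherwise α is an injective assignment ∀i f(s) := θ. No quantifier or modality of G shares a symbol with α, so [:] pushes [α] down to the atoms. It also removes [α] from every atom not containing f. Each remaining atom has the form f(x) = y, and [:] and [:=] rewrite `[α](f(x) = y)` to

  if ∃i s = x then ∀i (s = x → θ = y) else f(x) = y.

The resulting formula is in FOQD.

*Loop α = β\*.* Take a fresh real constant c and a fresh real variable v. By Lemma 2, choose FOQD formulas

  W equivalent to [β\*]G,

  V(v) equivalent to ⟨c := 0 ; (β ; c := c+1)\*⟩(c = v ∧ ¬G).

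Thus V(v) says that v is a natural number and some run of exactly v iterations of β ends in ¬G. The following formulas are therefore valid:

- (a) W → [β]W;
- (b) W → G;
- (c) ¬W → ∃v V(v);
- (d) v > 0 ∧ V(v) → ⟨β⟩V(v−1);
- (e) (∃v≤0 V(v)) → ¬G.

Formulas (b), (c) and (e) are oracle axioms. Formulas (a) and (d) are reducible by the induction hypothesis, and hence derivable by (R).

Rule ind applied to (a), followed by gen applied to (b), gives ⊢ W → [β\*]G.

Formula (c), rule con applied to (d), and gen applied to (e) give ⊢ ¬W → ⟨β\*⟩¬G.

By duality, these two implications yield ⊢ [β\*]G ↔ W. ∎

**Proof of the Theorem.** Soundness was shown in §3. We show that every formula is reducible, by induction on its number of connectives, quantifiers and modalities.

Atoms and Boolean combinations are immediate. Modalities are covered by Lemma 3. For quantifiers, take a fresh constant c. Rule [:\*] and its dual give

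  ⊢ ∀x ψ(x) ↔ [∀x c := x]ψ(c),  ⊢ ∃x ψ(x) ↔ ⟨∀x c := x⟩ψ(c).

The formula ψ(c) is reducible by the induction hypothesis, so Lemma 3 applies again.

By (R), every valid formula is derivable. ∎

The proof is effective. From any φ it computes an FOQD formula F and a derivation of φ ↔ F. If φ is valid, the oracle axiom F completes a derivation of φ.

## 6. Supplement: injective equations suffice

The equation D_h is not injective, since all slopes u name the same position. This can be avoided.

**Proposition.** The Theorem remains true if every differential equation, including those in oracle axioms, must be injective or have a constant on its left side.

*Proof.* The only equations our proof introduces are the D_h. In Lemma 2, give h an extra real argument, write h(z,0) in place of h(z), and replace D_h by the injective linear equation

  S_h: ∀z ∀k h(z,k)′ = h(z,k+1).

This equation mentions and changes only h, so Lemma 3 is unaffected. It remains to show that, from any state, S_h can make h(·,0) equal to any prescribed function h₁. This is the classical non-uniqueness of the infinite shift system.

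Borel's lemma [Hö, Theorem 1.2.6] states that every real sequence (a_n) is the sequence of derivatives w⁽ⁿ⁾(0) of some smooth function w: ℝ → ℝ. For each z and each ρ ∈ [0,1), choose a smooth w = w_{z,ρ} with

  w⁽ⁿ⁾(0) = h(z, ρ+n) for all n ≥ 0.

By adding a multiple of a smooth function that vanishes near 0 but not at 1, arrange that w(1) = h₁(z). For n = −1, −2, …, let w⁽ⁿ⁾ be the antiderivative of w⁽ⁿ⁺¹⁾ whose value at 0 is h(z, ρ+n). Then

  h_t(z, ρ+n) = w_{z,ρ}⁽ⁿ⁾(t)  (n ∈ ℤ, 0 ≤ t ≤ 1)

solves S_h and starts at h. At time 1 its value at (z,0) is the prescribed one. ∎
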